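# Minimal resistance of hollows without symmetry

Claude

*Autonomous unpublished manuscript*

## 1. Setting and previous results

Let $\Omega\subset\mathbb R^d$ be nonempty, bounded and open. A **hollow** is a function $u:\bar\Omega\to(-\infty,0]$ vanishing on $\partial\Omega$ such that at almost every $x\in\Omega$ (a *regular* point) $u$ is differentiable and satisfies the single impact condition
$$u(x-2t\nabla u(x))\le u(x)+t(1-|\nabla u(x)|^2)\tag{SIC}$$
for all $t\ge0$ for which the left side is defined. Jumps are allowed, and every admissible function of Akopyan and Plakhov [AP] is a hollow. The resistance is
$$F(u)=\frac1{|\Omega|}\int_\Omega g_*(|\nabla u|)\,dx,\qquad g_*(t)=\frac1{1+t^2}.$$
On $[-1,1]$ put $u_0(x)=((1+|x|)^2-4)/4$ and $s_0(x)=(1+|x|)/2$, so that $|u_0'|=s_0$.

The problem of minimizing $F$ is due to Comte and Lachand-Robert [CL]. The best results known to me are the following.

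* **Akopyan–Plakhov [AP], main theorem.** If $f\ge0$ is even, differentiable and nondecreasing on $[0,1]$, then $u_0$ minimizes $\int_{-1}^1 f\,g_*(|u'|)$ among *even* admissible functions. Consequently $\min F=2\arctan\frac13\approx0.6435$ for $d=1$, and $u_0(|x|)$ is optimal among *radial* hollows. Its resistance $m_d>\frac12$ tends to $\frac12$ as $d\to\infty$.
* **Plakhov [P1]**, extended to $d>2$ in [AP]. Without symmetry, $\inf F=\frac12$ for $d\ge2$. The proof uses a Besicovitch-type construction of discontinuous hollows.

The later work I recall concerns bodies of prescribed height [P2] or $q$-concave bodies [MMOP], and does not improve these statements. This account is from memory, as I could not search the literature.

## 2. New results

Theorem 1 removes the symmetry of $u$ and the smoothness of $f$ from the main theorem of [AP]. It also determines exactly which integrands are allowed, and finds all minimizers. Call $u$ a **chain** if $u(x)=a\,u_0((x-c)/a)$ on each of a family of disjoint intervals $(c-a,c+a)\subset(-1,1)$ of total length $2$, and $u=0$ elsewhere.

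**Theorem 1.** Let $f\ge0$ be even and nondecreasing on $[0,1]$, let $g\in C^1[0,1]$, and put $h=-g'$ and $\mathcal F(u)=\int_{-1}^1f\,g(|u'|)\,dx$.

(a) The function $u_0$ minimizes $\mathcal F$ among **all** hollows on $(-1,1)$, for every such $f$, **if and only if**
$$g\ge g(\tfrac12)\ \text{ on }[0,\tfrac12],\qquad (1+t^2)h(t)\ge\int_{1/2}^t2r\,h(r)\,dr\ \text{ on }[\tfrac12,1].\tag{G}$$
Newton's integrand $g_*$ satisfies (G).

(b) Let $g=g_*$ and $f>0$ on $(0,1]$. Up to null sets, the minimizers are exactly the chains if $f$ is constant on $(0,1)$, and $u_0$ is the only minimizer otherwise. In particular, the radial minimizer is unique for $d\ge2$.

Say that $u$ **has $N$ directions** if there are unit vectors $e_1,\dots,e_N$ with $\nabla u\in\bigcup_j[0,\infty)e_j$ almost everywhere. Let $\mu_N(\Omega)$ be the infimum of $F$ over such hollows.

**Theorem 2.** For all $d$, $\Omega$ and $N$,
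$$\mu_N(\Omega)\ \ge\ N\arctan\frac1{2N-1}\ \ge\ \frac12+\frac1{4N}.$$
The first inequality is an equality for $N=1,2$. If $d\ge2$, then also
$$\mu_N(\Omega)<\frac12+\frac1{N+1}.$$

The case $d=1$, $N=2$ is the constant of [AP]. Letting $N\to\infty$ gives Plakhov's theorem, now with the sharp order $1/N$ and without a Besicovitch construction.

The next theorem shows that the gap above $\frac12$, previously known for $d=1$ and for radial hollows, needs no symmetry once $u$ is Lipschitz.

**Theorem 3.** For every $d$ there is $c_d>0$ such that, for every $\Omega\subset\mathbb R^d$, every hollow that is Lipschitz on $\bar\Omega$ satisfies
$$F(u)\ge\tfrac12+c_d.$$

Thus the problem has a Lavrentiev gap in every dimension $d\ge2$: Plakhov's infimum cannot be approached by Lipschitz hollows. The constant must depend on $d$, because $m_d\to\frac12$.

Finally, if the sublevel sets are convex, the exact minimizer can be found without symmetry.

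**Theorem 4.** Let $d\ge2$ and let $\Omega$ be the interior of a convex body of constant width $2$. Among Lipschitz hollows whose sets $\{u<-z\}$, $z>0$, are convex, the unique minimizer of $F$ is
$$u_\Omega(x)=\left(1-\tfrac12\operatorname{dist}(x,\partial\Omega)\right)^2-1.$$
For the unit ball this is $u_0(|x|)$.

I do not determine $\mu_N$ exactly for $N\ge3$, $d\ge2$. The constant $c_d$ comes from compactness and is not explicit.

## 3. The shadow inequality

Suppose $x$ is regular and $\nabla u(x)\neq0$. Then $u(x)<0$. Applying (SIC) at the first point of $\partial\Omega$ under the ray shows that $|\nabla u(x)|<1$ and that the ray has nonnegative height from there on. So if $u$ is extended by zero, (SIC) holds for all $t\ge0$. Writing $\nabla u(x)=se$ with $s>0$ and $|e|=1$, it reads
$$u(x-\ell e)\le u(x)+k(s)\ell\quad(\ell\ge0),\qquad k(s)=\frac{1-s^2}{2s}.\tag1$$
The function $k$ is strictly decreasing on $(0,\infty)$, and
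$$s+k(s)=\frac{1+s^2}{2s},\qquad\int_s^1(t+k(s))\,dt=k(s).\tag2$$
For $0<t\le1$ and $h_*=-g_*'$ we also have
$$g_*(t)\ge1-\frac t2,\qquad \int_0^t2r\,h_*(r)\,dr=\int_0^t\frac{4r^2\,dr}{(1+r^2)^2}<t\le(1+t^2)h_*(t).\tag3$$
In particular $g_*$ satisfies (G).

The first lemma uses the idea of F. Riesz's rising sun lemma.

**Lemma 1.** Let $|e|=1$ and $0<s<1$. Let $E$ be the set of regular points where $\nabla u\in[s,1)e$. Then
$$\int_E(|\nabla u|+k(s))\,dx\le k(s)|\Omega|.$$

*Proof.* Write $k=k(s)$. By Fubini it suffices to treat one component $(\alpha,\beta)$ of the intersection of $\Omega$ with a line, parametrized by length in the direction $e$. Put
$$W(x)=\sup_{\alpha\le y\le x}\bigl(u(y)-k(x-y)\bigr).$$
Then $u\le W\le0$, $W(\alpha)=W(\beta)=0$, and $W(x)+kx$ is nondecreasing. By (1), $W=u$ on $E$. Since $W-u\ge0$, we get $W'=u'=|\nabla u|$ at each point of $E$ where $W$ is differentiable. Hence
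$$\int_{E\cap(\alpha,\beta)}(u'+k)\le\int_\alpha^\beta(W'+k)\le k(\beta-\alpha).\qquad\blacksquare$$

Note that equality on $(\alpha,\beta)$ forces $W$ to be absolutely continuous, with $W'=-k$ a.e. off $E$.

If $u$ has $N$ directions, summing over them gives
$$D(s):=Nk(s)-\frac1{|\Omega|}\int_{\{|\nabla u|\ge s\}}(|\nabla u|+k(s))\,dx\ \ge0.$$

**Lemma 2.** Let $u$ have $N$ directions and put $\sigma=1-1/N$. Let $H$ be Lipschitz on $[0,1]$ and zero on $[0,\sigma]$, with
$$(1+t^2)H'(t)\ge\int_\sigma^t2rH'(r)\,dr\quad\text{a.e. on }(\sigma,1).\tag4$$
Then
$$\frac1{|\Omega|}\int_\Omega H(|\nabla u|)\le N\int_\sigma^1H.$$
If (4) is strict a.e., equality forces $D=0$ a.e. on $(\sigma,1)$.

*Proof.* Put $\Lambda(t)=(1+t^2)^{-1}\int_\sigma^t2rH'(r)\,dr$. By (2), $(t+k(t))\Lambda'=H'-\Lambda$, so (4) says that $\Lambda'\ge0$. The same identity gives
$$H(t)=\int_\sigma^t(t+k(s))\Lambda'(s)\,ds\qquad(t\ge\sigma),$$
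since both sides vanish at $\sigma$ and have the same derivative. By Fubini and (2),
$$N\int_\sigma^1H-\frac1{|\Omega|}\int_\Omega H(|\nabla u|)=\int_\sigma^1D(s)\Lambda'(s)\,ds\ge0.\qquad\blacksquare$$

## 4. Proof of Theorem 1

We use the parabola parameter of [AP]. Fix a point $A=(\alpha,z)$. For $X=x-\alpha>0$ define $p(x)>0$ by
$$u(x)-z=\frac{X^2-p^2}{2p},\qquad\text{so that}\qquad u'=\frac Xp-\frac{p'}2\Bigl(1+\frac{X^2}{p^2}\Bigr).$$
Explicitly, $p=\sqrt{X^2+(u-z)^2}-(u-z)$, which is Lipschitz if $u$ is. Where $u'>0$,
$$\text{the reflected ray passes through or above }A\iff k(u')\ge k(X/p)\iff p'\ge0.\tag5$$
For convex $u$, (SIC) only needs checking at the endpoints of the interval. In particular $u_0$, and hence every chain, is a hollow.

### Sufficiency of (G)

The function $(1+t^2)^{-1}\int_{1/2}^t2rh$ vanishes at $\frac12$. By (G) it is nondecreasing and at most $h$. Hence $h\ge0$ on $[\frac12,1]$.

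Put $\varphi(t)=f(2t-1)$ for $t\ge\frac12$ and $\varphi(t)=0$ for $t<\frac12$, so that $f=\varphi\circ s_0$. Let $H(t)=\int_0^t\varphi h$. Then (4) holds with $N=2$, because
$$(1+t^2)\varphi(t)h(t)\ge\varphi(t)\int_{1/2}^t2rh\ge\int_{1/2}^t2r\varphi h.$$
Define $R(x,t)=\int_{s_0(x)}^t(\varphi(r)-f(x))h(r)\,dr$. Then
$$\mathcal F(u)-\mathcal F(u_0)=\int_{-1}^1R(x,|u'|)\,dx+\int_{-1}^1\bigl(H(s_0)-H(|u'|)\bigr)dx.\tag6$$
The last integral is nonnegative by Lemma 2, since $s_0$ is uniformly distributed on $[\frac12,1]$. For $t\ge\frac12$ we have $R\ge0$ because $\varphi$ is nondecreasing. For $t<\frac12$,
$$R(x,t)=R(x,\tfrac12)+f(x)\bigl(g(t)-g(\tfrac12)\bigr)\ge0.$$
Thus $\mathcal F(u)\ge\mathcal F(u_0)$.

### Necessity of (G)

Take $f\equiv1$. For $0\le t\le\frac12$, replace $u_0$ on $[-\varepsilon,\varepsilon]$ by $u_0(\varepsilon)+t(|x|-\varepsilon)$. The new function is convex, higher and less steep, so it is a hollow. The change in $\mathcal F$ is $2\varepsilon(g(t)-g(\frac12))+o(\varepsilon)$. This gives the first condition.

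Next let $q$ be smooth on $[\frac12,1]$ with $q'\le0$ and $q(1)=0$. Set
$$u_\varepsilon=\frac{(1+|x|)^2-p^2}{2p},\qquad p=2-\varepsilon q(s_0(x)).$$
For small $\varepsilon>0$ this function is convex and vanishes at $\pm1$. It is a hollow by (5) with $A=(-1,0)$ and symmetry. At $\varepsilon=0$ we have $\partial_\varepsilon u_\varepsilon=\frac12(1+s_0^2)q(s_0)$, so
$$\frac{d}{d\varepsilon}\mathcal F(u_\varepsilon)\Big|_{0}=-\int_{1/2}^1h\,\bigl((1+s^2)q\bigr)'ds=\int_{1/2}^1(-q')\Bigl[(1+s^2)h-\int_{1/2}^s2rh\Bigr]ds.$$
Since $-q'$ is an arbitrary smooth nonnegative function, the second condition follows. This proves (a).

### The minimizers

Under the hypotheses of (b), let $u$ be a minimizer. Both integrals in (6) vanish. By (3), inequality (4) is strict, so $D=0$ a.e. on $(\frac12,1)$.

For $\Psi(s)=\frac12\int_{-1}^1(|u'|-s)_+dx$ this says
$$\Psi-(s+k(s))\Psi'=2k(s),\qquad\Psi(1)=0.$$
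The unique solution of this linear equation is $(1-s)^2$. Hence $|u'|$ is uniformly distributed on $[\frac12,1]$. In particular $D(\frac12)=0$.

*Step 1: intervals of monotonicity.* Lemma 1 is an equality for $s=\frac12$, $k=\frac34$ and both directions $e=\pm1$. Let $E_\pm$ and $W_\pm$ be the corresponding sets and functions. Then $E_+\cup E_-$ has full measure, the $W_\pm$ are absolutely continuous, and
$$W_\pm=u,\qquad W_\pm'=u',\qquad W_\mp'=\pm\tfrac34\qquad\text{a.e. on }E_\pm.$$
So $u$ agrees a.e. with the Lipschitz function $\min(W_+,W_-)$. This function has the same derivative a.e., and it is a hollow by continuity. Replace $u$ by it.

Almost everywhere on $\{W_+=W_-\}$ we have $W_+'=W_-'$ and hence $|u'|=\frac34$. This set is therefore null. Almost every point of the open set $\{W_\pm<W_\mp\}$ lies in $E_\pm$. Thus the maximal open intervals of monotonicity of $u$ cover almost all of $(-1,1)$.

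On a maximal interval of increase, $W_-'=\frac34$ a.e. Moreover $W_-=u$ at both ends, since each end is $\pm1$ or a limit of points of $E_-$. So $u$ has mean slope $\frac34$ on this interval. Likewise the mean slope on a maximal interval of decrease is $-\frac34$.

*Step 2: the intervals come in pairs.* Let $(c,c+b)$ be a maximal interval of increase. Then $u(c)<0$, so $c>-1$. At regular points $x<c$ with $u'(x)<0$, (1) gives
$$k(|u'(x)|)\ge\frac{u(c+b)-u(x)}{c+b-x}.$$
As $x\to c$, the right side tends to $\frac34>k(\frac34)$. So $|u'|<\frac34$ at all such points in some interval $(c-\varepsilon,c)$.

By Step 1, no maximal interval of decrease is contained in $(c-\varepsilon,c)$. Hence at most one meets it. By maximality of $(c,c+b)$, one does, and it ends at $c$. Call it $(c-a,c)$.

*Step 3: each pair is a copy of $u_0$.* Use (5) with $A=(c-a,u(c-a))$. Since $u(c)-u(c-a)=-\frac34a$, we have $p(c)=2a$. Since $p$ is nondecreasing on $[c,c+b]$,
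$$\tfrac34b=u(c+b)-u(c)\le\frac{(a+b)^2-a^2}{4a},$$
that is, $a\le b$. The mirror argument gives $b\le a$. So equality holds, $p$ is constant in both arguments, and
$$u(x)=u(c+a)+a\,u_0((x-c)/a)\quad\text{on }[c-a,c+a].$$
As $x\uparrow c+a$ we have $k(u'(x))\to0$. Testing (1) at the endpoint $-1$ then gives $u(c+a)=0$. Intervals of decrease are paired in the same way, so $u$ is a chain.

*Step 4: the weight.* If $f$ is constant on $(0,1)$, all chains have the same value of $\mathcal F$. Suppose it is not. Since $R(x,|u'|)=0$ a.e., $\varphi$ has only countably many discontinuities, and the distribution of $|u'|$ has no atoms, we get $f(x)=\varphi(|u'(x)|)$ a.e.

On each interval of the chain this reads $f(x)=f((x-c)/a)$ a.e. The right side is not a.e. equal to a monotone function, so the interval must contain $0$. There is therefore only one interval, and $u=u_0$. $\blacksquare$

## 5. Proof of Theorem 2

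**Lower bound.** By (3), Lemma 2 applies to $H=(g_*(\sigma)-g_*)_+$. Since $g_*\ge g_*(\sigma)-H$,
$$F(u)\ge N\int_{1-1/N}^1g_*=N\arctan\frac1{2N-1}.$$
By the first inequality in (3), this is at least $\frac12+\frac1{4N}$.

**Reduction to boxes.** Any $\Omega$ can be filled, up to arbitrarily small measure, by finitely many disjoint homothetic copies of a given box. Put a scaled copy of a given hollow on each, and set $u=0$ elsewhere. It therefore suffices to prove upper bounds on boxes of our choice.

For $N=1$ use $(x_1^2-1)/2$ on $(0,1)^d$. For $N=2$ use $u_0(x_1)$ on $(-1,1)^d$. With boundary values zero, both attain the lower bound. For general $N$ it suffices to treat $d=2$ and take a product with a cube.

**Construction.** As in [P1], parabolic mirrors send their rays over a sunken floor. The new feature is that the floor consists of further mirrors, which are much deeper and whose rays are much closer to parallel to the long side of the box.

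Work in the strip $\{(x,y):0<y<1\}$. Put
$$y_j=\frac{j(j+1)}{N(N+1)}\qquad(0\le j\le N),$$
fix $0<\delta<y_1/2$, and for $1\le j\le N$ set
$$p_j=y_j+\delta,\qquad\lambda_j=(\delta/2)^{N-j},\qquad e_j=\Bigl(\sqrt{1-\lambda_j^2},\ \lambda_j\Bigr).$$
*Layer $j$* is the set $\max(y_{j-1},2\delta)<y<y_j$.

For each $j$, cut the plane into open bands of width $\delta$ parallel to $e_j$. On each band let $Z_j+\delta$ be the $y$-coordinate of the orthogonal projection onto the band's midline. Then
$$\nabla Z_j=\lambda_je_j,\qquad y-2\delta<Z_j<y.$$
On the intersection of each such band with layer $j$, define
$$u=\frac{Z_j^2-p_j^2}{2p_j\lambda_j},\qquad\text{so that}\qquad\nabla u=\frac{Z_j}{p_j}\,e_j.$$
At all other points of the open strip put $u=-1/\lambda_1$.

On the pieces of layer $j$ we have $0<Z_j<y_j$, and hence
$$-\frac1{\lambda_j}\le u\le-\frac{\delta}{2\lambda_j}.$$
Since $\delta/(2\lambda_{j-1})=1/\lambda_j$, every value on an earlier layer is at most every value on these pieces.

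Consider the ray reflected from a piece of layer $j$. It rises, and its projection moves in the direction $-e_j$ within one band. It reaches height $0$ after the horizontal distance
$$\frac{-u}{k(Z_j/p_j)}=\frac{Z_j}{\lambda_j}<\frac1{\lambda_1}.$$
Meanwhile $y$ decreases by $Z_j<y$, so the projection stays in the strip. It meets only lower points of the same piece, earlier layers, and points where $u=-1/\lambda_1$. None of these is higher than the starting point, so (SIC) holds.

Restrict $u$ to $(0,L)\times(0,1)$, reset it to $-1/\lambda_1$ where $x\le1/\lambda_1$, and set it to $0$ on the boundary. The result is a hollow with $N$ directions and finitely many smooth pieces. As $L\to\infty$ and then $\delta\to0$, its resistance tends to
$$\sum_{j=1}^N\int_{y_{j-1}}^{y_j}g_*\Bigl(\frac y{y_j}\Bigr)dy=\sum_{j=1}^Ny_j\arctan\frac1j<\sum_{j=1}^N\frac{j+1}{N(N+1)}=\frac12+\frac1{N+1}.\qquad\blacksquare$$

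## 6. Proof of Theorem 3

The proof combines minimization against a cone, as in Ekeland's principle, with dimension reduction in the style of Federer. Write $B_R$ for the ball of radius $R$ about $0$.

Let $\mathcal S$ be the class of $1$-Lipschitz functions on $\mathbb R^d$ that satisfy (SIC) at almost every point, for all $t\ge0$. It is invariant under isometries, addition of constants and the scalings $u(r\,\cdot)/r$. By §3 it contains every Lipschitz hollow extended by zero.

For a nonempty compact set $K\subset S^{d-1}$, call $w$ a **$K$-limit** if there are $u_n\in\mathcal S$ with
$$u_n\to w\ \text{ locally uniformly},\qquad\operatorname{dist}(\nabla u_n,K)\to0\ \text{ in }L^1_{\rm loc}.$$
Translates of $K$-limits are $K$-limits. So are locally uniform limits of $K$-limits, by a diagonal argument. Since $\nabla u_n\to\nabla w$ weakly, $\nabla w\in\operatorname{conv}K$ a.e.

Call a $K$-limit **grounded** if $w\ge0=w(0)$.

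**Lemma 3.** There is no grounded $S^{d-1}$-limit.

*Proof.* For a nonzero subspace $V$ write $S_V=V\cap S^{d-1}$. Suppose the lemma fails. Choose $V$ of least dimension for which a grounded $S_V$-limit $w$ exists, and let $u_n$ be an approximating sequence. We pass to subsequences freely. Fix $0<\eta<1$.

*Step 1: touching from below by a cone.* Put $b_n=\operatorname{dist}(\nabla u_n,S_V)\mathbf 1_{B_1}$, and let $M$ be the Hardy–Littlewood maximal operator. By the weak $(1,1)$ inequality, $b_n+Mb_n\to0$ in measure. So there are points $x_n\to0$, at which $u_n$ is differentiable, with
$$|\nabla u_n(x_n)|\to1,\qquad Mb_n(x_n)\to0.$$

Let $y_n$ minimize $u_n(y)+\eta|y-x_n|$ over $\bar B_1$, and put $r_n=|y_n-x_n|$. For large $n$ we have $|\nabla u_n(x_n)|>\eta$, so $r_n>0$. Also $\eta r_n\le u_n(x_n)-u_n(y_n)$ and $w$ is grounded, so $r_n\to0$. Define
$$v_n(z)=\frac{u_n(y_n+r_nz)-u_n(y_n)}{r_n},\qquad a_n=\frac{x_n-y_n}{r_n}.$$
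For each $R$ and all large $n$,
$$v_n(z)\ge\eta(1-|z-a_n|)\ge-\eta|z|\quad\text{on }B_R,\tag7$$
and
$$\int_{B_R}\operatorname{dist}(\nabla v_n,S_V)\le|B_{R+1}|\,Mb_n(x_n)\to0.$$
By Arzelà–Ascoli we may assume $v_n\to v$ and $a_n\to a$. Then $v$ is an $S_V$-limit, $|a|=1$, and
$$v(0)=0,\qquad v(z)\ge\eta(1-|z-a|).\tag8$$
Since $\nabla v\in V$ a.e., $v$ vanishes on $V^\perp$. So (8) gives $\operatorname{dist}(a,V^\perp)\ge1$, that is, $a\in V$.

*Step 2: the cone blocks half of the directions.* Suppose that, along a subsequence, $z_n\to0$ are regular points of $v_n$ and $\nabla v_n(z_n)\to\xi\in S_V$. Passing to the limit in (SIC) gives $v(-2t\xi)\le0$ for all $t>0$. By (8), $|a+2t\xi|\ge1$ for all $t>0$. Therefore
$$\xi\in K_a:=\{\zeta\in S_V:\ a\cdot\zeta\ge0\}.$$

Choose $\gamma_n\to0$ so slowly that $\gamma_n^{-d}\int_{B_1}\operatorname{dist}(\nabla v_n,S_V)\to0$, and put $\tilde v_n(z)=v_n(\gamma_nz)/\gamma_n$. Then $\operatorname{dist}(\nabla\tilde v_n,S_V)\to0$ in $L^1_{\rm loc}$, and we may assume this also holds a.e.

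Taking $z_n=\gamma_nz$ above, we see that for a.e. $z$ every limit point of $\nabla\tilde v_n(z)$ lies in $K_a$. By dominated convergence, a subsequence of $\tilde v_n$ converges to a $K_a$-limit $w_\eta$. By (7),
$$w_\eta(0)=0,\qquad w_\eta(z)\ge-\eta|z|.$$
After an orthogonal transformation preserving $V$, we may take $a$ independent of $\eta$. Letting $\eta\to0$ along a subsequence gives a grounded $K_a$-limit $\hat w$.

*Step 3: losing a dimension.* Since $\nabla\hat w\in\operatorname{conv}K_a$, we have $\partial_a\hat w\ge0$. As $t\to+\infty$, the nonnegative functions $\hat w(\cdot-ta)$ therefore decrease, locally uniformly, to a grounded $K_a$-limit $\bar w$ with $\partial_a\bar w=0$.

Let $\bar u_n$ be an approximating sequence for $\bar w$. On every ball, $\int\partial_a\bar u_n\to0$. The negative part of $\partial_a\bar u_n$ is at most $\operatorname{dist}(\nabla\bar u_n,K_a)$, which tends to zero in $L^1_{\rm loc}$. Hence $\partial_a\bar u_n\to0$ in $L^1_{\rm loc}$.

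Along a subsequence, for a.e. $z$, all limit points of $\nabla\bar u_n(z)$ are thus unit vectors in $V'=V\cap a^\perp$. So $V'\neq\{0\}$, and $\bar w$ is a grounded $S_{V'}$-limit. This contradicts the choice of $V$. $\blacksquare$

Now suppose Theorem 3 fails. Then there are Lipschitz hollows $u_n$ on sets $\Omega_n$ with $F(u_n)\to\frac12$. By (3),
$$\varepsilon_n:=\frac1{|\Omega_n|}\int_{\Omega_n}(1-|\nabla u_n|)\to0.$$
We may assume $|\partial\Omega_n|=0$. Indeed, we can replace $u_n$ by the hollow $u_n+\tau$ on $\{u_n<-\tau\}$, where $\tau>0$ is small and $\{u_n=-\tau\}$ is null. As $\tau\to0$, its resistance tends to a limit that is at most $F(u_n)$.

By Vitali's covering theorem, almost all of $\mathbb R^d$ is filled by disjoint homothetic copies of $\Omega_n$ of diameter at most $1/n$. Put the scaled copy of $u_n$ on each, extend it by zero, and let $U_n$ be the infimum of these functions.

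Then $U_n$ is $1$-Lipschitz. It lies below each scaled copy and agrees with it on its domain, so $U_n\in\mathcal S$. Moreover
$$|U_n|\le\frac1n,\qquad\int_{B_R}(1-|\nabla U_n|)\le\varepsilon_n|B_{R+1}|.$$
Thus the zero function is a grounded $S^{d-1}$-limit, contrary to Lemma 3. $\blacksquare$

## 7. Proof of Theorem 4

We use two classical facts. In a body of constant width $2$, every chord has length at most $2$, and a chord normal to a supporting hyperplane at one of its ends has length exactly $2$. Also, for $d\ge2$, perimeter is strictly increasing under inclusion of bounded open convex sets.

Put $\rho=\operatorname{dist}(\cdot,\partial\Omega)$ and $\tau=1-\rho/2\in[\frac12,1]$. Then $u_\Omega=\tau^2-1$ is convex, $|\nabla u_\Omega|=\tau$ a.e., and $-u_\Omega=2\tau k(\tau)$. Its reflected rays follow normal chords and reach height $0$ after the distance $2\tau=2-\rho$, exactly at the far end. So $u_\Omega$ is a hollow.

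Let $u$ be a competitor. The projection of a ray reflected at $x$ leaves $\Omega$ within the distance $2-\rho(x)$. Thus, at regular points with $\nabla u\ne0$,
$$-u\le2\tau\,k(|\nabla u|).\tag9$$

We claim that $u\ge u_\Omega$. On the open set $\{u<u_\Omega\}$, (9) gives $|\nabla u|\le\tau$ a.e. Since $\tau$ is continuous, it also bounds the slope of $u$ along every segment in this set. Move from a point of the set to a nearest point of $\partial\Omega$. Along this segment $u_\Omega$ increases at rate exactly $\tau$, so $u-u_\Omega$ cannot increase while it is negative. This contradicts $u=u_\Omega$ on $\partial\Omega$, and the claim follows.

Where $u=-z$, we therefore have $\tau\le\sqrt{1-z}$. Then (9) gives $k(|\nabla u|)\ge k(\sqrt{1-z})$, that is,
$$|\nabla u|\le\sqrt{1-z}.$$
For $u_\Omega$ this is an equality.

Put $\sigma=\min\tau$ and $H=(g_*(\sigma)-g_*)_+$. The ratio $H(t)/t$ is nondecreasing, because on $[\sigma,1]$
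$$tH'(t)\ge\tfrac8{25}>\tfrac3{10}\ge H(t).$$
The coarea formula and the inclusion $\{u<-z\}\subset\{u_\Omega<-z\}$ of convex sets now give
$$\int_\Omega H(|\nabla u|)\le\int_0^{1-\sigma^2}\frac{H(\sqrt{1-z})}{\sqrt{1-z}}\operatorname{Per}\{u<-z\}\,dz\le\int_\Omega H(|\nabla u_\Omega|).$$
Since $g_*\ge g_*(\sigma)-H$, with equality on $[\sigma,1]$, we conclude that $F(u)\ge F(u_\Omega)$.

Equality forces the two sublevel sets to have equal perimeter, and hence to coincide, for a.e. $z$. Then $u=u_\Omega$. $\blacksquare$
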